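\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand\RR{\mathbb R}
\newcommand\one{\mathbf 1}
\newcommand\cS{\mathcal S}
\newcommand\cM{\mathcal M}
\newcommand\lU{\underline U}
\newcommand\uU{\overline U}
\newcommand\lW{\underline W}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}

\title{Existence and Nonexistence of Spreading Speeds for General Cooperative Reaction-Diffusion Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.} This paper asks whether every component of a cooperative reaction-diffusion system on the line has a spreading speed. The answer is shown to be yes when the nonlinearity is $C^\infty$ and its equilibria are nondegenerate. The system may have any number of components and may be reducible or multistable, and no linear determinacy is assumed. Step-like solutions split into finitely many equilibrium zones whose boundaries have definite speeds. The answer is no when $C^\infty$ is replaced by $C^\ell$ for any finite $\ell$, already for monostable systems with two components.

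\bigskip
\noindent{\bf Key words.} Cooperative system, spreading speed interval, fastest spreading speed, reducible system, anomalous spreading, propagating terrace.

\section{Introduction}

The subject of this paper is spatial spread in the system
\begin{equation}\label{main}
u_t=Du_{xx}+F(u),\qquad x\in\RR,
\end{equation}
where $u=(u_1,\dots,u_n)$, $D=\diag(d_1,\dots,d_n)$ and $d_i>0$. Inequalities, maxima and minima of vectors are taken componentwise, and $a\ll b$ means that $a_i<b_i$ for all $i$. The function $F$ is defined and $C^1$ on a box $[0,\beta]$ with $\beta\gg0$. Its zeros in the box are called equilibria. The basic hypothesis is

\medskip
\noindent{\bf (H0)} {\it $F(0)=F(\beta)=0$, and $\partial_jF_i\ge0$ on $[0,\beta]$ for $i\ne j$.}
\medskip

Such systems model mutualism, epidemics and stage structured populations. After a change of variables they also model competition between two species, or between two groups of species with no competition among distinct members of a group. Much of the theory deals with the monostable case,

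\medskip
\noindent{\bf (HM)} {\it every solution of $b'=F(b)$ with $0\ll b(0)\le\beta$ tends to $\beta$.}
\medskip

When (HM) holds and $0$, $\beta$ are the only equilibria, all components spread with one speed (see \cite{Wei}, \cite{Lui}, \cite{WLL}, \cite{LiZh}). Most models have further equilibria on the boundary of the box, and then the components may separate. Weinberger, Lewis and Li (\cite{WLL}, \cite{LWL}) proved that in the monostable case there is always a slowest spreading speed. The fastest speed $c_f^*$ of \cite{LWL}, however, is defined by an upper limit and is shown to be reached only along a sequence of times. The theory gives no speeds for the components in between.

These speeds can depend on exponentially small quantities far ahead of the fronts. This is the anomalous spreading found in \cite{WLL2}. It has been analyzed for systems with one-way coupling (see \cite{Hol}, \cite{FHS}, \cite{FaPe}) and for reducible branching random walks (see \cite{Big}). Stacked fronts for a class of systems with equal diffusion rates are obtained in \cite{ILN}. Related effects in competition models are surveyed in \cite{LWY}.

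Without (HM), the scalar case is well understood: step-like solutions approach a terrace of waves (see \cite{FiMc}, \cite{DGM}, \cite{Pol}, and \cite{GiRo} for terraces in periodic media). For systems there are results on bistable waves (\cite{VVV}, \cite{FaZh}) and on convergence to stacked waves between stable states (\cite{RTV}). To our knowledge, it has remained open whether spreading speeds exist for \eqref{main} in general, even under (HM).

Our aim is to settle this question. We start from the approach taken by Kong, Rawal and Shen \cite{KRS} to competition systems with nonlocal dispersal (see also \cite{BSS}). They do not construct a speed by a recursion. They define an interval of speeds directly from the lower and upper limits of solutions. They then collapse it, under linear determinacy conditions, by means of exponential super-solutions truncated at the invading state. We use such an interval for each component.

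Let $X_1$ be the set of measurable $u_0:\RR\to[0,\beta]$ that vanish for large $x$ and satisfy $\liminf_{x\to-\infty}u_0(x)\gg0$. Let $X_0$ consist of those $u_0\in X_1$ that equal $\beta$ near $-\infty$. The solution of \eqref{main} with initial value $u_0$ is denoted by $u(t,x;u_0)$.

\begin{definition}
For $u_0\in X_1$ and $1\le i\le n$, let
\begin{align*}
c^i_{\inf}&=\sup\Big\{c\,\Big|\,\liminf_{t\to\infty}\inf_{x\le ct}u_i(t,x;u_0)>0\Big\},\\
c^i_{\sup}&=\inf\Big\{c\,\Big|\,\limsup_{t\to\infty}\sup_{x\ge ct}u_i(t,x;u_0)=0\Big\}.
\end{align*}
We call $[c^i_{\inf},c^i_{\sup}]$ the {\rm spreading speed interval} of the $i$th component.
\end{definition}

We introduce two more assumptions.

\medskip
\noindent{\bf (H1)} {\it $F$ is $C^\infty$ on $[0,\beta]$.}

\medskip
\noindent{\bf (H2)} {\it The Jacobian matrix $F'(E)$ is invertible at every equilibrium $E$.}
\medskip

Our first two results give the existence of spreading speeds.

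\begin{theorem}[Existence of spreading speeds]\label{thm1}
Assume (H0)-(H2). There are numbers $-\infty=s_0<s_1<\dots<s_M<s_{M+1}=\infty$ and distinct equilibria $\beta=Q^0\ge Q^1\ge\dots\ge Q^M=0$ such that, for all $u_0\in X_0$, $0\le k\le M$ and small $\epsilon>0$,
\begin{equation}\label{zones}
\lim_{t\to\infty}\ \sup_{(s_k+\epsilon)t\le x\le(s_{k+1}-\epsilon)t}|u(t,x;u_0)-Q^k|=0.
\end{equation}
In particular, $c^i_{\inf}=c^i_{\sup}$ for every $i$. Moreover, $\lim_{t\to\infty}t^{-1}\ln u_i(t,ct;u_0)$ exists for every $i$ and every $c\in\RR$.
\end{theorem}

\begin{theorem}[Monostable systems]\label{thm2}
Assume (H0)-(H2) and (HM). Then $s_1>0$, and the conclusions of Theorem \ref{thm1} hold for all $u_0\in X_1$, with the same $s_k$ and $Q^k$.
\end{theorem}

One might expect (H1) to be a matter of convenience. The third result shows that no finite amount of smoothness can take its place.

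\begin{theorem}[Nonexistence]\label{thm3}
For every integer $\ell\ge1$ and every $c^+>2$, there is a system \eqref{main} with $n=2$ and $F\in C^\ell$ that satisfies (H0), (H2) and (HM), and for which
$$
[c^1_{\inf},c^1_{\sup}]=[2,c^+],\qquad c^2_{\inf}=c^2_{\sup}=2\qquad\text{for all } u_0\in X_1 .
$$
\end{theorem}

Some comments are in order. First, the fastest speed of \cite{LWL} is a true spreading speed for smooth nondegenerate systems \eqref{main}, by Theorem \ref{thm2}. By Theorem \ref{thm3}, it need not be one in the generality considered there.

Second, the super-solutions of \cite{KRS} take their decay rate from the linearized system. That is not possible here, since the speeds may depend on Taylor coefficients of $F$ of arbitrarily high order (see Section 6). We read the decay rates off the lower limit of the solution itself, one rate for each component. They obey one linear inequality for each Taylor monomial of $F$, and this makes the corresponding exponentials super-solutions near an equilibrium. A Liouville type lemma takes the place of linear determinacy. The upper limit of the solution is then slid onto the lower limit.

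Third, several tools are borrowed. The logarithmic change of variables and the test functions weighted by Perron vectors come from \cite{EvSo} and \cite{BES}. The reduction to the variable $x/t$ is familiar from the Hamilton-Jacobi approach reviewed in \cite{LWY}. The perturbation of a wave in Lemma \ref{liouville} follows the pattern of \cite{FiMc}. The example in Theorem \ref{thm3} rests on the resonance mechanism of \cite{FHS} and \cite{FaPe}, with an exponent that we let oscillate.

The paper proceeds as follows. Section 2 contains preliminary material. In Section 3 we study the lower limit of a solution along rays. Theorems \ref{thm1} and \ref{thm2} are proved in Section 4, and Theorem \ref{thm3} in Section 5. Section 6 contains remarks on the scope of the results.

\section{Preliminary Results}

In this section we gather facts on equilibria, exponential super-solutions and solutions with step data. In Sections 2-4, (H0)-(H2) are assumed. By (H2) there are finitely many equilibria. We write $K$ for a Lipschitz constant of $F$, $\one=(1,\dots,1)$, and $d_{\min}$, $d_{\max}$ for the extreme diffusion rates. For an index set $J$, $w_J$ is the restriction of a vector $w$ and $A_J$ is the principal submatrix of a matrix $A$. Vectors indexed by $J$ are extended by zero when necessary.

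\subsection{Blocks and stability of equilibria}

Let $A$ have nonnegative off-diagonal entries, and let $s(A)$ be its spectral bound. We use the following facts from Perron-Frobenius theory. The number $s(A)$ is an eigenvalue, is nondecreasing in the entries, and is the largest of the spectral bounds of the irreducible diagonal blocks of $A$. Also $s(A_J)\le s(A)$. An irreducible $A$ has positive left and right eigenvectors for $s(A)$. If $s(A)<0$, then $\psi=-A^{-1}\one\gg0$ and $A\psi\ll0$. Finally, $s(A)$ is a convex function of the diagonal of $A$ (see \cite{Coh}).

A {\it block} of an equilibrium $E$ is the index set $B$ of an irreducible diagonal block in the Frobenius form of $F'(E)$. Put
$$
H_B(p)=s\big(F'(E)_B+p^2D_B\big).
$$
Then $H_B$ is convex, $H_B(p)\ge H_B(0)+d_{\min}p^2$, and $H_B(0)\ne0$ by (H2). The block is {\it stable} if $H_B(0)<0$ and {\it unstable} otherwise. By (H0),
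\begin{equation}\label{flat}
\text{if $E\le E'$ are equilibria and $E_i=E_i'$, then $F_i=0$ on $[E,E']$.}
\end{equation}
Let $\supp E=\{j\,|\,E_j>0\}$. By \eqref{flat}, $F_i=0$ on $[0,E]$ for $i\notin\supp E$. Hence each block of $E$ lies in $\supp E$ or in its complement. Let $\cS$ be the set of equilibria $E$ such that every block contained in $\supp E$ is stable. Note that $0\in\cS$.

If $F(b)\ge0$, the solution $b(t)$ of $b'=F(b)$ starting at $b$ increases to an equilibrium, which we denote by $b^\infty$.

\begin{lemma}\label{ode}
Let $F(b)\ge0$ and $E'=b^\infty$. Suppose that $B\subset\supp E'$ is an unstable block of $E'$. Then $b_B=E'_B$, and $E_B\ll E'_B$ for every $E\in\cS$ with $E\le E'$.
\end{lemma}

\begin{proof}
Let $\phi\gg0$ be a left Perron vector of $F'(E')_B$. If $0\le w\le E'$ and $z=(E'-w)_B$ is small and nonzero, then
\begin{equation}\label{unst}
\phi\cdot F_B(w)\le\phi\cdot F_B(E'-z)=-H_B(0)\,\phi\cdot z+O(|z|^2)<0.
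\end{equation}
Since $F(b(t))\ge0$, it follows that $b(t)_B=E'_B$ for large $t$. As $(E_i'-b_i)'\ge-K(E_i'-b_i)$, the same holds at $t=0$.

Now let $E\in\cS$, $E\le E'$, and $E_i=E_i'$ for some $i\in B$. By \eqref{flat}, $E_j=E_j'$ whenever $\partial_jF_i(E')>0$. Irreducibility gives $E_B=E_B'$. For $i,j\in B$ and small $h>0$ we then have $F_i(E-he_j)\le F_i(E'-he_j)$, so that $F'(E')_B\le F'(E)_B$. Since $B\subset\supp E$, this gives $s(F'(E')_B)<0$, a contradiction.
\end{proof}

\subsection{Taylor monomials and truncated exponential super-solutions}

Let $E$ be an equilibrium and $A=F'(E)$. Let $\cM_i(E)$ be the set of nonzero multi-indices $\alpha$ such that $\partial^\alpha F_i$ does not vanish identically on $[0,E]$. Suppose that $w\in[0,\beta]$, $z\ge0$, $w\le E+z$ and $w_i=E_i+z_i$. Then $F_i(w)\le F_i(\max\{w,E\})$, and Taylor's formula gives, for every $N\ge2$,
\begin{equation}\label{taylor}
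F_i(w)\le(Az)_i+C_N\sum_{\alpha\in\cM_i(E),\ 2\le|\alpha|<N}z^\alpha+C_N|z|^N .
\end{equation}

\begin{definition}
Let $J\supset\supp E$. A vector $\nu\in[0,\infty)^J$ is {\rm compatible} with $E$ if $\nu_i\le\alpha\cdot\nu$ for all $i\in J$ and all $\alpha\in\cM_i(E)$ supported in $J$.
\end{definition}

The compatible vectors form a closed convex cone that contains $\one$. They satisfy $\nu_i\le\nu_j$ whenever $i,j\in J$ and $A_{ij}>0$. In particular they are constant on each block contained in $J$.

Let $\nu\gg0$ be compatible and $\psi\gg0$, both indexed by $J$. Take $z_j=\eta\psi_je^{-\nu_jy}$ with $y\ge0$ and $0<\eta\le1$, and take $N\ge\max\nu_j/\min\nu_j$. Then \eqref{taylor} yields
\begin{equation}\label{taylor2}
F_i(w)\le\big[(A_J\psi)_i+C\eta\big]\eta e^{-\nu_iy}\qquad(i\in J),
\end{equation}
with $C$ independent of $\eta$ and $y$.

\begin{lemma}\label{trunc}
Let $E\le E^+$ be equilibria, let $J\supset\supp E^+$, and let $\nu\in(0,\infty)^J$ be compatible with $E$. There is $C>0$ such that, for every $\mu>0$,
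$$
\bar u_j=\min\big\{E_j^+,\,E_j+\beta_je^{-\mu\nu_j(x-\sigma t)}\big\}\quad(j\in J),\qquad \bar u_j=0\quad(j\notin J)
$$
is a super-solution of \eqref{main}, where $\sigma=\max_{j\in J}\big(d_j\mu\nu_j+C/(\mu\nu_j)\big)$.
\end{lemma}

\begin{proof}
Where $\bar u_i=E_i^+$ we have $F_i(\bar u)\le F_i(E^+)=0$. Elsewhere $x>\sigma t$, and $F_i(\bar u)\le C(\bar u_i-E_i)$ by \eqref{taylor2}. The corners of $\bar u_i$ are concave.
\end{proof}

\subsection{Basic properties of solutions with step data}

Let $u^+$ be the solution with initial value $\beta1_{\{x<0\}}$. We treat two cases together.

\medskip
\noindent{\it Case A.} We put $u^-=u^+$.

\noindent{\it Case B.} (HM) holds, and $u^-$ is the solution with initial value $b1_{\{x<0\}}$, where $0\ll b\le\beta$.
\medskip

In both cases $u^-\le u^+$, both solutions are nonincreasing in $x$, and $u^-(t,-\infty)\to\beta$ as $t\to\infty$. Define, componentwise,
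$$
\lU(c)=\liminf_{t\to\infty}u^-(t,ct),\qquad \uU(c)=\limsup_{t\to\infty}u^+(t,ct).
$$
Lemma \ref{trunc} with $E=0$, $E^+=\beta$ and $\nu=\one$ gives
\begin{equation}\label{apriori}
u^+(t,ct)\le\beta e^{-(c^2/(4d_{\max})-C)t}\qquad(c>0).
\end{equation}

In Case A we also use the {\it reflected problem}. The function $u^*(t,x)=\beta-u^+(t,-x)$ has initial value $\beta1_{\{x<0\}}$ and solves \eqref{main} with $F^*(w)=-F(\beta-w)$, which again satisfies (H0)-(H2). Objects attached to it carry a star. By \eqref{apriori} for $u^*$, in Case A we have $\lU(c)=\beta$ for $c$ near $-\infty$.

The first part of the next lemma plays the role of \cite[Lemma 3.4]{KRS}. We say that $u^+$ is {\it exponentially below $E$ at speed $c$} if $u^+(t,ct)\le E+e^{-\rho t}\one$ for some $\rho>0$ and all large $t$.

\begin{lemma}\label{basic}
\begin{itemize}
\item[(1)] If $\lU(c')\ge b$ and $F(b)\ge0$, then $\lU(c)\ge b^\infty$ for all $c<c'$.
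\item[(2)] Let $E$ be an equilibrium with $\uU(c')\le E$. Let $P$ be an index set that is empty or satisfies $s(F'(E)_P)<0$. Suppose that $(u_j^+(t,c't)-E_j)_+$ decays exponentially for each $j\notin P$. Then $u^+$ is exponentially below $E$ at every speed $c>c'$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) By parabolic estimates, for any $t_m\to\infty$ a subsequence of $u^-(t_m+\cdot,ct_m+\cdot)$ converges to an entire solution. This solution is everywhere at least $b$. By comparison it is at least $b(t)$ for every $t$.

(2) Assume $P\ne\emptyset$, and choose $\zeta\gg0$ with $F'(E)_P\zeta\ll0$. In the region $t\ge t_0$, $x\ge c't$, put
$$z=\eta\zeta\big(e^{-\kappa(x-c't)}+e^{-\kappa(t-t_0)}\big).$$
Take $\eta$ and $\kappa$ small, and then $t_0$ large. The inequality $u_P^+\ll E_P+z$ holds on the parabolic boundary of the region and near $x=\infty$. We have $z_t-D_Pz_{xx}\ge-C\kappa z$. At a first contact in a component $i$, \eqref{taylor} with $N=2$ would give $F_i(u^+)\le-\gamma z_i$, with $\gamma>0$ independent of $\kappa$. Hence there is no contact.
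\end{proof}

\section{Lower Limits along Rays}

In this section we describe the states and the tails that the solution is guaranteed to have at all large times. Throughout the section $u=u^-$. Let
$$
W_j(c)=\limsup_{t\to\infty}\Big(-\frac1t\ln u_j(t,ct)\Big).
$$
This function is nonnegative and nondecreasing. Since $F_j(u)\ge-Ku_j$ and $u$ is monotone in $x$,
$$
u_j(t+h,x+y)\ge e^{-Kh}u_j(t,x)\int_y^\infty(4\pi d_jh)^{-1/2}e^{-\xi^2/(4d_jh)}d\xi .
$$
It follows that $W_j(c+h)\le W_j(c)+h\big(K+(1+|c|+h)^2/(4d_j)\big)$ for $h>0$, so that $W$ is locally Lipschitz. Together with \eqref{apriori}, the same estimate gives
\begin{equation}\label{Wbounds}
\frac{c^2}{4d_{\max}}-C\le W_j(c)\le\frac{c^2}{4d_j}+K\qquad(c>0).
\end{equation}

\begin{lemma}\label{tails}
Let $E$ be an equilibrium with $\lU(c')\ge E$.
\begin{itemize}
\item[(1)] For $c\le c'$, the vector $W(c)$ is compatible with $E$.
\item[(2)] Let $B$ be a block of $E$, and let $W_B$ be the common value of the $W_j$, $j\in B$. For almost every $c<c'$ with $W_B(c)>0$,
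\begin{equation}\label{HJ}
W_B-cW_B'+H_B(W_B')\le0 .
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
(1) By continuity we may take $c<c'$. Let $\alpha\in\cM_i(E)$. The inequality $W_i\le\alpha\cdot W$ is trivial if $E_i>0$ or $\alpha_i\ge1$, so assume that $E_i=\alpha_i=0$.

Let $Z=\{j\ne i\,|\,E_j=0\}$ and $\alpha'=\alpha_Z$. The derivatives in $\alpha-\alpha'$ are tangential to $[0,E]$, so $\partial^{\alpha'}F_i\not\equiv0$ on $[0,E]$. Choose $a\in[0,E]$ with $\partial^{\alpha'}F_i(a)\ne0$ and $a_j<E_j$ for $j\in\supp E$. For $z\ge0$ supported in $Z$, the function $G(z)=F_i(a+z)$ is nonnegative and nondecreasing. All norms on the polynomials of degree less than $N$ are equivalent. After rescaling $[0,z]$ to the unit cube, Taylor's formula therefore gives, for $N>|\alpha'|$,
$$
G(z)=\max_{[0,z]}|G|\ge\epsilon_Nz^{\alpha'}-C_N|z|^N,\qquad\epsilon_N>0 .
$$
Fix $c''\in(c,c')$ and $\eta>0$, and put $z_j=e^{-t(W_j(c'')+\eta)}$ for $j\in Z$. With $N$ large, $G(z)\ge\frac12\epsilon_Nz^{\alpha'}$ for large $t$.

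For large $t$, $\tau\in[t-1,t]$ and $x\le c''\tau$, we have $u(\tau,x)\ge a+z$, and hence $F_i(u)+Ku_i\ge G(z)$. Elsewhere $F_i(u)+Ku_i\ge0$. By Duhamel's formula, $u_i(t,ct)\ge\frac12e^{-K}G(z)$. Letting $\eta\to0$ and $c''\to c$, we obtain $W_i(c)\le\alpha'\cdot W(c)\le\alpha\cdot W(c)$.

(2) The function $w(t,x)=tW_B(x/t)$ is the upper relaxed limit, as $T\to\infty$, of the functions $\max_{j\in B}\big(-T^{-1}\ln u_j(Tt,Tx)\big)$. Let $\varphi$ be smooth, and let $w-\varphi$ have a strict local maximum at a point where $t>0$, $x<c't$ and $w>0$. Then $E_B=0$. Let $p$ be the value of $\varphi_x$ at that point, and let $\psi\gg0$ be a Perron vector of $F'(E)_B+p^2D_B$.

Along a sequence $T\to\infty$ there are numbers $m_T\to0$ such that, near that point,
$$
u_j(Tt,Tx)\ge z_j:=\psi_je^{-T(\varphi(t,x)+m_T)}\qquad(j\in B),
$$
with equality for some $i\in B$ at points converging to it. At these points $z\to0$. For any $\eta\in(0,1)$ and large $T$, (H0) and \eqref{flat} give there
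$$
F_i(u)\ge F_i\big((1-\eta)E+z\big)=\big(F'((1-\eta)E)z\big)_i+O(|z|^2).
$$
Insert this in the $i$th equation and divide by $z_i$. Letting $T\to\infty$ and then $\eta\to0$, we get $\varphi_t+H_B(p)\le0$. Thus the locally Lipschitz function $w$ is a viscosity sub-solution, and it satisfies the inequality almost everywhere. This is \eqref{HJ}.
\end{proof}

For $c\in\RR$, consider the set of $E\in\cS$ such that $\lU(c')\ge E$ for some $c'>c$. If it contains $E$ and $\tilde E$, then $b=\max\{E,\tilde E\}$ satisfies $F(b)\ge0$. Lemma \ref{ode} shows that $b^\infty\in\cS$, and by Lemma \ref{basic}(1) the set contains $b^\infty$. It therefore has a greatest element $E(c)$. Let $P(c)=\{j\,|\,W_j(c)=0\}$.

Both $E(c)$ and $P(c)$ are nonincreasing in $c$ and take finitely many values. Let $c_1<\dots<c_m$ be the points where one of them jumps, and put $c_0=-\infty$ and $c_{m+1}=\infty$. Let $E^k$ and $P^k$ be their values on $(c_k,c_{k+1})$. Then $P^k$ contains $\supp E^k$ and is a union of blocks of $E^k$.

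\begin{lemma}\label{stable}
Every block of $E^k$ contained in $P^k$ is stable. If $c_k\le0$, then all blocks of $E^k$ are stable.
\end{lemma}

\begin{proof}
Let $E=E^k$, and suppose that $B\subset P^k$ is unstable. Then $E_B=0$, because $E\in\cS$. Let $\psi\gg0$ be a Perron vector of $F'(E)_B$. There are $\eta,\sigma_0,\gamma>0$ such that
$$F_B\big((1-\eta)E+\sigma\psi\big)\ge2\gamma\sigma\psi\qquad\text{for }0\le\sigma\le\sigma_0.$$
Fix $\kappa>0$ with $d_{\max}\kappa^2\le\gamma$, a speed $c\in(c_k,c_{k+1})$ and a small $h>0$. For large $T$, the rectangle $(1-h)T\le t\le T$, $|x-cT|\le\pi/(2\kappa)$ lies in $\{x\le c't\}$ for a fixed $c'<c_{k+1}$. There $u\ge(1-\eta)E$, and
$$\sigma_0e^{\gamma(t-T)}\cos\big(\kappa(x-cT)\big)\psi$$
is a sub-solution of the equations for $u_B$. It lies below $u_B$ at $t=(1-h)T$, since $W_B(c')=0$. Hence $\lU(c)\ge b:=E+\sigma_0\psi$.

We have $F(b)\ge0$ and $F_B(b)\gg0$. Thus $b_j<b_j^\infty$ for $j\in B$, while $b_j=E_j$ for $j\notin B$. Lemma \ref{ode} shows that $b^\infty\in\cS$. By Lemma \ref{basic}(1), this contradicts the maximality of $E^k$.

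Finally, an unstable block $B$ has $W_B>0$ on $(c_k,c_{k+1})$, by what we just proved. Then \eqref{HJ} gives $cW_B'\ge H_B(0)+d_{\min}(W_B')^2$ almost everywhere on this interval. Hence $c_k\ge2\sqrt{d_{\min}H_B(0)}>0$.
\end{proof}

We record a consequence. In Case B, the only linearly stable equilibrium is $\beta$. Applying Lemma \ref{stable} to the index $k$ with $c_k\le0<c_{k+1}$, we find that
\begin{equation}\label{caseB}
E^0=\beta\quad\text{and}\quad c_1>0\qquad\text{in Case B}.
\end{equation}
In Case A, $E^0$ is the greatest element of $\cS$. Lemma \ref{stable} for the reflected problem shows that $\uU(0)$ lies below a linearly stable equilibrium, and this equilibrium belongs to $\cS$. So in both cases
\begin{equation}\label{top}
W=0\ \text{ on }(-\infty,c_1],\qquad \uU(c)\le E^0\ \text{ for }c>0 .
\end{equation}

The next lemma replaces linear determinacy. It says that no steep front can invade $E^k$ at a positive speed greater than $c_k$, since the lower limit would otherwise contain it.

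\begin{lemma}\label{liouville}
Let $E=E^k$ and $A=F'(E)$. Let $E^+\ge E$ be an equilibrium, $J\supset\supp E^+$ and $c''\in(c_k,c_{k+1})$. Let $\lambda\in[0,\infty)^J$ be compatible with $E$, vanish on $\supp E$, and satisfy
\begin{equation}\label{adm}
s\big(A_J+\diag(d_j\lambda_j^2-c''\lambda_j)\big)<0 .
\end{equation}
Let $c'>\max\{c'',0\}$, $\rho>0$ and $\nu=\lambda+\rho\one$. Suppose that $v$ is an entire solution of \eqref{main}, nonincreasing in $x$, with $0\le v\le E^+$ and
$$
v_j(t,x)\le E_j+Ce^{-\nu_j(x-c't)}\qquad(t\le0,\ x\in\RR,\ j\in J).
$$
Then $v(0,\cdot)\le E$.
\end{lemma}

\begin{proof}
Suppose not. We first construct a smooth sub-solution that travels with speed $c'$. Let $\Theta(t,y)$ solve $\Theta_t=D\Theta_{yy}+c'\Theta_y+F(\Theta)$ with
$$
\Theta(0,y)=\max\Big\{E,\ \sup_{\tau\le0}v(\tau,y+c'\tau)\Big\}.
$$
Comparison with $E$ and with the translates of $v$ gives $\Theta(t,\cdot)\ge\Theta(0,\cdot)$. Hence $\Theta_t\ge0$. Moreover $E\le\Theta\le E^+$ and $\Theta_y\le0$. The vector $b(t)=\Theta(t,-\infty)$ solves $b'=F(b)$ and increases to an equilibrium $E'\ge E$ with $E'\ne E$.

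For any $t_1>0$, the function $\Psi=\Theta(t_1,\cdot)$ satisfies
\begin{equation}\label{Psi}
D\Psi''+c'\Psi'+F(\Psi)\ge0,\qquad 0\le\Psi_j-E_j\le Ce^{-\nu_jy}\quad(j\in J).
\end{equation}
The second bound follows from Lemma \ref{trunc}. By the strong maximum principle for $\partial_y\Theta_i$, for each $i$ either $\Psi_i\equiv E_i$ or $\Psi_i'<0$ everywhere.

Next we show that $E'\in\cS$. Suppose that $B\subset\supp E'$ is an unstable block of $E'$. By Lemma \ref{ode}, $z=(E'-\Psi)_B$ satisfies $z(-\infty)=0$ and $z(\infty)\gg0$. Hence $z'\gg0$. By \eqref{Psi}, \eqref{unst} and $c'>0$,
$$(\phi\cdot D_Bz)''\le-c'\phi\cdot z'+\phi\cdot F_B(\Psi)<0\qquad\text{near }-\infty.$$
But no positive, strictly increasing function is concave on a left half-line.

We now perturb $\Psi$. Let $I=\supp E'\subset J$. Choose $\zeta\gg0$ with $F'(E')_I\zeta\ll0$, and fix $t_1$ so large that $F'(b(t_1))_I\zeta\ll0$. By \eqref{adm}, there is $\psi\gg0$ with $\big(A_I+\diag(d_j\lambda_j^2-c''\lambda_j)\big)\psi\ll0$. For $j\in I$, let $\chi_j$ be a smooth positive function equal to $\zeta_j$ for $y\le-1$ and to $\psi_je^{-\lambda_jy}$ for $y\ge1$. Put $\xi_j=\Psi_j-\sigma\chi_j$ for $j\in I$. We claim that, for small $\sigma>0$,
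\begin{equation}\label{strict}
d_i\xi_i''+c''\xi_i'+F_i(\xi_+)>0\qquad\text{wherever }\xi_i\ge0,\ \text{ provided }\Psi_i\not\equiv E_i .
\end{equation}
Here $\xi_+=\max\{\xi,0\}$. Let $R$ be the mean of $F'$ over the segment from $\xi_+$ to $\Psi$. By \eqref{Psi} and (H0), the left side of \eqref{strict} is at least
$$
(c'-c'')|\Psi_i'|-\sigma\big[d_i\chi_i''+c''\chi_i'+(R_I\chi)_i\big].
$$
The bracket is negative for $y\le-S$ if $S$ is large and $\sigma$ is small, by the choice of $t_1$.

For $y\ge1$, write a point of the segment as $a+z$, where $a\in[0,E]$, $|a-E|\le C\sigma$, $z$ is supported in $I$, and $0\le z_l\le Ce^{-\nu_ly}$. For $i,j\in I$, expand $\partial_jF_i(a+z)$ in powers of $z$. A term $z^\alpha$ occurs only if $\alpha+e_j\in\cM_i(E)$, and then compatibility gives
$$z^\alpha e^{-\lambda_jy}\le Ce^{-\lambda_iy-|\alpha|\rho y}.$$
The remainder is $O(e^{-N\rho y})$, with $N$ as large as we wish. Consequently
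$$
R_{ij}e^{-\lambda_jy}\le\big(A_{ij}+C\sigma+Ce^{-\rho y}\big)e^{-\lambda_iy}.
$$
So the bracket is also negative for $y\ge S$, with $S$ independent of small $\sigma$. On $[-S,S]$ the term $(c'-c'')|\Psi_i'|$ dominates when $\sigma$ is small. This proves \eqref{strict}.

Finally we compare $u$ with $\xi$. For each $i\in I$ we have $\sup\xi_i<\beta_i$. Since $\nu\gg\lambda$ and $\lambda$ vanishes on $\supp E$, there is $\epsilon>0$ such that
\begin{equation}\label{low}
\xi_i(y)<(1-\epsilon)E_i
\end{equation}
for all large $y$, and for all $y$ if $\Psi_i\equiv E_i$. Choose $t_0$ such that, for $t\ge t_0$, we have $u\ge(1-\epsilon)E$ on $\{x\le c''t\}$ and $u_i(t,-\infty)>\sup\xi_i$. For $L$ large, the inequalities
$$u_i(t,x)>\xi_i(x-c''t+L)\qquad(i\in I)$$
hold on the parabolic boundary of $\{t\ge t_0,\ x\le c''t\}$ and near $x=-\infty$. At a first contact in a component $i$ we would have $\Psi_i\not\equiv E_i$ by \eqref{low}, and $F_i(u)\ge F_i(\xi_+)$ by (H0). This is excluded by \eqref{strict}. So the inequalities hold in the whole region.

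Letting $t\to\infty$ and then $\sigma\to0$, we get $\lU(c)\ge b(t_1)$ for all $c<c''$. By Lemma \ref{basic}(1), $\lU(c)\ge E'$ for all $c<c''$. Since $E'\in\cS$ and $c''>c_k$, this contradicts the maximality of $E^k$.
\end{proof}

We end the section by replacing $W$ with a more convenient function. Fix $\delta>0$ with $3\delta<c_{k+1}-c_k$ for all $k$. Let $\tilde W$ be obtained from $W$ by linear interpolation on each interval $[c_k,c_k+\delta]$ with $c_k>0$.

\begin{lemma}\label{V}
There are $\theta\in(1-\delta,1)$, $\theta>0$, and $\gamma>0$ such that $V=\theta\tilde W$ has the following property. Let $E$ be an equilibrium with $\lU(c')\ge E$, where $c'$ lies in none of the interpolation intervals. Then $V(c)$ is compatible with $E$ for $c\le c'$. Moreover, for each block $B$ of $E$ and almost every $c<c'$ with $V_B(c)>0$,
\begin{equation}\label{HJV}
V_B-(c+2\delta)V_B'+H_B(V_B')\le-\gamma .
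\end{equation}
\end{lemma}

\begin{proof}
Compatibility follows from Lemma \ref{tails}(1) by convexity. In the interior of an interpolation interval to the left of $c'$, the function $W_B$ is either identically zero or positive. In the latter case, averaging \eqref{HJ} and using Jensen's inequality, we obtain $W_B(c_k)-(c_k+\delta)p+H_B(p)\le0$, where $p$ is the slope of the chord. Therefore
$$
\tilde W_B-(c+\delta)\tilde W_B'+H_B(\tilde W_B')\le0
$$
for almost every $c<c'$ with $\tilde W_B(c)>0$. By convexity of $H_B$, the left side of \eqref{HJV} is then at most $(1-\theta)H_B(0)-\delta\theta\tilde W_B'$.

If $B$ is stable, this is bounded above by a negative constant. If $B$ is unstable, then $(c+\delta)\tilde W_B'\ge\tilde W_B+H_B(0)$. By \eqref{Wbounds}, $\tilde W_B'$ is then bounded below by a positive constant, and it suffices to take $\theta$ close to $1$. There are only finitely many pairs $(E,B)$.
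\end{proof}

\section{Existence of Spreading Speeds and the Proofs of Theorems \ref{thm1} and \ref{thm2}}

In this section we show that the upper limit does not exceed the lower limit. From now on $u=u^+$, while $E^k$, $P^k$, $W$ and $V$ are as in Section 3. Let
$$
\lW_j(c)=\liminf_{t\to\infty,\ c'\to c}\Big(-\frac1t\ln u_j(t,c't)\Big).
$$
This function is nonnegative, nondecreasing and lower semicontinuous.

We first compare $\lW$ and $V$ at infinity. Let $\omega_j=\limsup_{c\to\infty}W_j(c)/c^2$. By \eqref{Wbounds}, $0<\omega_j\le1/(4d_j)$. By Lemma \ref{tails}(1), $\omega$ is compatible with the equilibrium $0$. Apply Lemma \ref{trunc} with $\nu=\omega$ and $\mu=2c$, so that $\sigma\le c/2+C/c$. Since $\theta<1$, we obtain
\begin{equation}\label{infty}
\lW_j(c)\ge\omega_jc^2-C\ge V_j(c)\qquad\text{for all large }c .
\end{equation}

Call a number $\Delta\ge3\delta$ {\it admissible} if
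\begin{itemize}
\item[(I)] $\uU(c)\le E^k$ whenever $0\le k\le m$ and $c>\max\{c_k+\Delta,0\}$;
\item[(II)] $\lW(c+\Delta)\ge V(c)$ for all $c\in\RR$.
\end{itemize}
By \eqref{apriori}, \eqref{top} and \eqref{infty}, every large $\Delta$ is admissible. Since $V$ is continuous, the admissible numbers form a closed half-line. We prove two lemmas, which will allow us to improve (I) and (II), respectively.

\begin{lemma}\label{front}
Let $\Delta$ be admissible, $k\ge1$ and $\bar c:=c_k+\Delta>0$. Then $u$ is exponentially below $E^k$ at some speed smaller than $\bar c$.
\end{lemma}

\begin{proof}
Let $E=E^k$, $A=F'(E)$ and $c''=c_k+2\delta$. We define $E^+$, $J$, $P$ and $\mu\in[0,\infty)^J$ as follows.
\begin{itemize}
\item If $c_k\le0$, let $E^+=\beta$, $J=P=\{1,\dots,n\}$ and $\mu=0$.
\item If $c_k>0$, let $E^+=E^{k-1}$, $J=P^{k-1}$, $P=P^k$ and $\mu_j=V_j(c_k+\delta)/\delta$. Then $V_j(c)=\mu_j(c-c_k)$ on $[c_k,c_k+\delta]$ for $j\in J$, and $V_j(c_k)>0$ for $j\notin J$.
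\end{itemize}
In both cases $J$ is a union of blocks of $E$. The vector $\mu$ is compatible with $E$ and vanishes exactly on $P$. The blocks in $P$ are stable by Lemma \ref{stable}. Those in $J\setminus P$ satisfy $H_B(\mu_B)<c''\mu_B$ by \eqref{HJV}. Hence there is $\psi\gg0$ with
\begin{equation}\label{psi}
\big(A_J+\diag(d_j\mu_j^2-c''\mu_j)\big)\psi\ll0 .
\end{equation}
By (I), (II) and Lemma \ref{basic}(2), $u$ is exponentially below $E$ at every speed greater than $\bar c$.

By (I) and (II), we can choose $\rho_0>0$, and then $r\in(0,\delta)$, such that
$$
\bar c-r>\max\{c'',0\},\qquad \uU(\bar c-r)\le E^+,\qquad 2r\big(\max_j\mu_j+1\big)<\rho_0,
$$
and $u_j(t,(\bar c-r)t)\le e^{-\rho_0t}$ for $j\notin J$ and large $t$.

Put $\hat c=\bar c+r$, $\lambda=(1-\epsilon)\mu$ and $\nu=\lambda+\rho\one$. Take $\epsilon>0$ small, then $\rho\in(0,1)$ small, and then $c'\in(\bar c-r,\bar c)$ close to $\bar c$. By \eqref{psi}, $\lambda$ satisfies \eqref{adm}, and
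\begin{equation}\label{psi2}
\big(A_J+\diag(d_j\nu_j^2-c'\nu_j)\big)\psi\ll0 .
\end{equation}
We can also arrange that
\begin{equation}\label{right}
\big(u_j(t,\hat ct)-E_j\big)_+=o\big(e^{-\nu_j(\hat c-c')t}\big)\qquad(j\in J).
\end{equation}
For $j\in P$ this holds because $\nu_j=\rho$ is small. For $j\in J\setminus P$ it holds because $\lW_j(\hat c)\ge\mu_jr>\nu_j(\hat c-c')$.

Fix a small $\eta>0$. For large $L$, consider the inequalities
\begin{equation}\label{wedge}
u_j(t,x)<E_j+\eta\psi_je^{-\nu_jy}\quad(j\in J),\qquad y=x-c't-L,
\end{equation}
in the wedge $c't+L\le x\le\hat ct$. In this wedge $t\ge L/(2r)$ and $0\le y\le2rt$. If \eqref{wedge} holds in the whole wedge for some $L$, the lemma follows, with any speed in $(c',\bar c)$.

Otherwise, for each large $L$ there is a first contact point $(t_L,x_L)$, in some component $i$. It is not on the right side of the wedge, by \eqref{right}. At that point, \eqref{taylor2} applied to $w=u_J$ gives
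$$
F_i(u)\le\big[(A_J\psi)_i+C\eta\big]\eta e^{-\nu_iy}+Ce^{-\rho_0t}.
$$
The last term is $o(e^{-\nu_iy})$ as $L\to\infty$. By \eqref{psi2}, the contact point is not interior. Hence $x_L=c't_L+L$.

As $L\to\infty$, a subsequence of $u(t_L+\cdot,x_L+\cdot)$ converges to an entire solution $v\le E^+$, with $v_i(0,0)=E_i+\eta\psi_i$ for some $i$. Use \eqref{wedge} in the wedge, and use $\uU(\hat c)\le E$ to the right of it. This gives $v_j\le E_j+\eta\psi_je^{-\nu_j(x-c't)}$ for $t\le0$, $x\ge c't$ and $j\in J$. Since $v$ is bounded, we have a contradiction with Lemma \ref{liouville}.
\end{proof}

\begin{lemma}\label{touch}
Let $\Delta$ be admissible, $c_\circ\in\RR$ and $\bar c=c_\circ+\Delta$. Let $E$ be an equilibrium such that
\begin{itemize}
\item[(a)] $\lU(c')\ge E$ for some $c'>c_\circ$ outside the interpolation intervals;
\item[(b)] $u$ is exponentially below $E$ at some speed smaller than $\bar c$.
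\end{itemize}
Then for each $j$, either $V_j=0$ near $c_\circ$ or $\lW_j(\bar c)>V_j(c_\circ)$.
\end{lemma}

\begin{proof}
If $E_j>0$, then $V_j=0$ near $c_\circ$ by (a). If $E_j=0$, then $\lW_j(\bar c)>0$ by (b). It remains to consider $j\in Z:=\{l\,|\,V_l(c_\circ)>0\}$. Suppose that $\lW_j(\bar c)=V_j(c_\circ)$ for some $j\in Z$.

Let $A=F'(E)$. By compatibility, $Z$ is a union of blocks of $E$, and $A_{il}=0$ for $i\in Z$, $l\notin Z$. Let $V^\eta$ be a mollification of $V$ at scale $\eta^2$, and put $\varphi(c)=(1-\eta)V^\eta(c-\Delta)$. For small $\eta$ and $c$ in a fixed neighborhood of $\bar c$, the vector $\varphi(c)$ is compatible with $E$. By \eqref{HJV}, Jensen's inequality and $\Delta\ge2\delta$, the matrix
$$
\Gamma(c)=A_Z+\diag\big(\varphi_l-c\varphi_l'+d_l(\varphi_l')^2\big)
$$
satisfies $s(\Gamma(c))\le-\gamma/2$ there. Define $\psi_Z(c)=-(\Gamma(c)+\frac\gamma4\mathrm{Id})^{-1}\one$, and $\psi_l=1$ for $l\notin Z$. Then $\psi$ is smooth and positive, and
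\begin{equation}\label{Gamma}
\Gamma\psi_Z\le-\tfrac\gamma4\psi_Z .
\end{equation}

Let $q(t,x)=(t-1)^2+(x-\bar c)^2$. On the disc $\{q\le r^2\}$ put
$$
G_l(t,x)=-\frac1T\ln\frac{(u_l(Tt,Tx)-E_l)_+}{\psi_l(x/t)}-t\varphi_l(x/t).
$$
We take $r$ small, then $\eta$ small, and then let $T\to\infty$. Let $\rho$ be the decay rate in (b). By (b) and (II), the first term of $G_l$ is at least $t\max\{V_l(x/t-\Delta),\rho\}-o(1)$, uniformly on the disc. Hence
$$
G_l\ge\eta\rho/4\quad\text{for all }l,\qquad G_l\ge\rho/4\quad\text{for }l\notin Z .
$$
Let $m_T$ be the minimum of $G_l+q$ over the disc and over $l$. By our supposition, $m_T\le C\eta$ along a sequence $T\to\infty$. So the minimum is attained at an interior point and at an index $i\in Z$. Thus
$$
u_l(Tt,Tx)\le E_l+z_l,\qquad z_l=\psi_l\,e^{-T(t\varphi_l+m_T-q)}
$$
on the disc, with equality for $l=i$ at that point.

At the point of equality, $m_T-q=G_i\ge\eta\rho/4$. Compatibility therefore gives $z^\alpha=o(z_i)$ for each $\alpha\in\cM_i(E)$ with $|\alpha|\ge2$. Also $|z|^N=o(z_i)$ for $N$ large. By \eqref{taylor},
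$$
F_i(u)\le\Big(\frac{(A_Z\psi_Z)_i}{\psi_i}+o(1)\Big)z_i .
$$
On the other hand, the $i$th equation at an interior contact gives, with $c=x/t$,
$$
F_i(u)\ge-\big(\varphi_i-c\varphi_i'+d_i(\varphi_i')^2+Cr+o(1)\big)z_i .
$$
Here $C$ depends only on $D$ and on a local Lipschitz constant of $V$. Hence $(\Gamma\psi_Z)_i\ge-(Cr+o(1))\psi_i$. For small $r$ this contradicts \eqref{Gamma}.
\end{proof}

We can now prove the two existence theorems.

\begin{proof}[Proof of Theorem \ref{thm1}]
Consider Case A. Take $\delta$ small enough for both the original and the reflected problem. Let $\Delta$ be the least number that is admissible for both. We claim that $\Delta=3\delta$. Suppose that $\Delta>3\delta$. By symmetry, it is enough to show that all slightly smaller numbers are admissible for the original problem.

Consider (I). For the indices $k$ with $c_k+\Delta>0$, it persists by Lemma \ref{front}. For the other indices, it does not change when $\Delta$ is decreased.

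To treat (II), we show that every $c_\circ\ge c_1$ has an equilibrium $E$ as in Lemma \ref{touch}. Let $\bar c=c_\circ+\Delta$.

Suppose first that $\bar c>0$. Let $c_\circ\in[c_k,c_{k+1})$ and take $E=E^k$. Then (a) holds. If $c_k+\Delta>0$, then (b) follows from Lemma \ref{front}. If $c_k+\Delta\le0$, then $E^k$ is linearly stable by Lemma \ref{stable}, and $\uU\le E^k$ at all positive speeds by (I). In that case (b) follows from Lemma \ref{basic}(2).

Suppose next that $\bar c\le0$. Choose $l$ with $c_l^*\le-\bar c<c_{l+1}^*$, and take $E=\beta-E^{*l}$. By the definition of $E^{*l}$, we have $\uU\le E$ near $\bar c$. The matrix $F'(E)$ is stable on $\{j\,|\,E_j<\beta_j\}$, because $E^{*l}\in\cS^*$. The other components of $u$ never exceed those of $E$. So (b) follows from Lemma \ref{basic}(2). For (a), note that $-c_\circ>0$ and $-c_\circ\ge c_l^*+\Delta$. By (I) and Lemma \ref{front} for the reflected problem, $\uU^*\le E^{*l}$ near $-c_\circ$. This says that $\lU\ge E$ near $c_\circ$. Since $c_\circ<0$, (a) holds.

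By Lemma \ref{touch} and the lower semicontinuity of $\lW$, each $c_\circ\ge c_1$ has a neighborhood on which (II) persists when $\Delta$ is slightly decreased. By \eqref{top} and \eqref{infty}, only a compact set of values $c_\circ$ needs to be considered. So (II) persists on $\RR$. This contradicts the minimality of $\Delta$ and proves the claim.

Now let $\delta\to0$. By (I), $\uU(c)\le E^k\le\lU(c)$ for every positive $c\in(c_k,c_{k+1})$. The reflected problem gives the corresponding statement for negative $c$. Hence $u^+(t,ct)$ converges to an equilibrium for all but finitely many $c$. The limit is nonincreasing in $c$, and equals $\beta$ near $-\infty$ and $0$ near $\infty$. Since $u^+$ is monotone in $x$, \eqref{zones} follows for $u^+$.

By (II), $\lW(c)\ge(1-\delta)W(c-4\delta)$ for all small $\delta$. Hence $\lW\ge W$, and $t^{-1}\ln u_i^+(t,ct)\to-W_i(c)$ for every $c$.

Finally, every $u_0\in X_0$ lies between two translates of $\beta1_{\{x<0\}}$. The theorem follows from the comparison principle and the continuity of $W$.
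\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
A given $u_0\in X_1$ lies between translates of $b1_{\{x<0\}}$ and $\beta1_{\{x<0\}}$ for some $b\gg0$. Consider Case B with this $b$, and let $\Delta$ be the least admissible number. By \eqref{caseB}, the alternative $\bar c\le0$ in the preceding proof does not occur, so the reflected problem is not needed. That proof gives $\Delta=3\delta$.

Letting $\delta\to0$, we see that $u^-(t,ct)$ and $u^+(t,ct)$ both tend to $E^k$ for $c\in(c_k,c_{k+1})$, and that $\lW\ge W$. Thus $u^-$ and $u^+$ have the same limits and decay rates along rays, and $s_1\ge c_1>0$. The comparison principle completes the proof.
\end{proof}

\section{Nonexistence of Spreading Speeds and the Proof of Theorem \ref{thm3}}

In this section the two components are denoted by $u$ and $v$, and $\beta=(1,1)$. Choose $q_0\in(0,1)$ with $\sqrt{q_0}+1/\sqrt{q_0}=c^+$, and let $d=(\ell+1)/q_0$. Define
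$$
q(s)=\frac{1+q_0}2+\frac{1-q_0}2\sin\ln\ln(e+s),\qquad
g(v)=\exp\Big(-d\int_0^{\ln(1/v)}q(s)\,ds\Big),\qquad g(0)=0 .
$$
The function $g$ is increasing, and $g(v)\le v^{\ell+1}$. All derivatives of $q$ are bounded, so $|g^{(j)}(v)|\le C_jv^{\ell+1-j}$ on $(0,1]$. Hence $g\in C^\ell([0,1])$. Consider
\begin{equation}\label{example}
\begin{cases}
u_t=u_{xx}+(1-u)\big(u+g(v)\big),\\
v_t=dv_{xx}+d^{-1}v(1-v).
\end{cases}
\end{equation}
The equilibria are $(0,0)$, $(1,0)$ and $(1,1)$. The Jacobian matrices there are $\diag(1,1/d)$, $\diag(-1,1/d)$ and $\diag(-2,-1/d)$. So (H2) holds, and (H0) and (HM) are clear. We first recall a standard lower bound.

\begin{lemma}\label{kpp}
Let $a,r>0$ and $l,\sigma\ge0$, and put $\Lambda=l+\sigma^2/(4a)-r$. For each large $T$, let $z\ge0$ be nonincreasing in $x$ and satisfy $z_t\ge az_{xx}+rz(1-z)$ and $z(0,0)\ge e^{-(l+o(1))T}$. If $\Lambda\ge0$, then $z(T,\sigma T)\ge e^{-(\Lambda+o(1))T}$. If $\Lambda<0$, then $\liminf_{T\to\infty}z(T,\sigma T)>0$.
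\end{lemma}

\begin{proof}
Let $\sigma'>\sigma$ and $\eta\in(0,1)$. Let $\phi(y)$ be the multiple of $e^{-\sigma'y/(2a)}\sin(-\eta y)$ on $[-\pi/\eta,0]$ that has maximum $1$, extended by zero. Put $\kappa=r(1-\eta)-\sigma'^2/(4a)-a\eta^2$. For large $T$,
$$\min\big\{\eta,\,e^{-(l+\eta)T+\kappa t}\big\}\,\phi(x-\sigma't)$$
is a sub-solution that lies below $z$ at $t=0$. Evaluate it at $t=T$, use the monotonicity of $z$, and take $\eta$ and $\sigma'-\sigma$ small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
By comparison it suffices to treat the initial values $b1_{\{x\le0\}}$ with $0\ll b\le\beta$. The component $v$ solves a Fisher-KPP equation, and its spreading speed is $2$ (see \cite{ArWe}).

Let $t_m\to\infty$ be any sequence along which $q(t_m)$ converges, and write the limit as $p^2$ with $p>0$. We claim that
\begin{equation}\label{claim}
\lim_{m\to\infty}u(t_m,ct_m)=0\ \text{ for }c>p+\frac1p,\qquad
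\liminf_{m\to\infty}u(t_m,ct_m)>0\ \text{ for }c<p+\frac1p .
\end{equation}
The possible values of $p$ fill $[\sqrt{q_0},1]$, so \eqref{claim} gives $c^1_{\inf}=2$ and $c^1_{\sup}=c^+$.

Observe that $q(st_m)\to p^2$ for each fixed $s>0$. By dominated convergence, for each fixed $C>0$,
\begin{equation}\label{slow}
g(v)=e^{o(t_m)}v^{dp^2}\qquad\text{uniformly for }e^{-Ct_m}\le v\le1 .
\end{equation}

We first prove the upper bound. Let $Y=e^{-px+(1+p^2)t}$, so that $Y_t=Y_{xx}+Y$. We have $v\le e^{-\lambda x+(d\lambda^2+1/d)t}$ for every $\lambda>0$. The choice $\lambda=1/(dp)$ gives $v^{dp^2}\le Y$. By \eqref{slow} and $g(v)\le v$,
$$
u_t\le u_{xx}+u+e^{o(t_m)}Y+e^{-2t_m}.
$$
Hence $u\le(1+te^{o(t_m)})Y+e^{t-2t_m}$. Taking $t=t_m$ proves the first part of \eqref{claim}.

For the lower bound, put $T=t_m/2$. Apply Lemma \ref{kpp} to $v$ with $l=0$ and $\sigma=2/p$, so that $\Lambda=(p^{-2}-1)/d$. Together with \eqref{slow}, it gives
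$$g(v(t,x))\ge e^{-(1-p^2+o(1))T}\qquad\text{for }T-1\le t\le T,\quad x\le2t/p.$$
Since $u_t\ge u_{xx}-u+g(v)$, Duhamel's formula yields $u(T,2T/p)\ge e^{-(1-p^2+o(1))T}$.

Now apply Lemma \ref{kpp} to $u(T+\cdot,2T/p+\cdot)$, with $a=r=1$, $l=1-p^2$ and any $\sigma\in[0,2p)$. Here $\Lambda=\sigma^2/4-p^2<0$. Hence $u(t_m,(1/p+\sigma/2)t_m)$ stays bounded away from zero. This proves the second part of \eqref{claim}.
\end{proof}

\section{Remarks on the Hypotheses and on Other Dispersal Mechanisms}

If $g(v)=v^j$ in \eqref{example}, with an integer $1\le j<d$, the argument of Section 5 shows that $u$ spreads with speed $\sqrt{j/d}+\sqrt{d/j}$. This is a resonant speed of the kind studied in \cite{FHS} and \cite{FaPe}. The speeds in Theorem \ref{thm1} can therefore depend on Taylor coefficients of any order, which explains the role of (H1).

Theorem \ref{thm1} describes the zones and their speeds. It does not assert convergence to traveling waves between the zones. We do not know whether (H2) can be weakened to the finiteness of the set of equilibria.

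The absence of drift is used in Lemmas \ref{stable} and \ref{liouville}, where the sign of a speed determines from which side an equilibrium is stable. Systems with drift, with nonlocal dispersal, or with periodic coefficients as in \cite{KRS} are not covered by Theorems \ref{thm1} and \ref{thm2}.

\end{document}
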